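\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{re}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\SM}{\mathtt{SM}}
\newcommand{\ind}[1]{\mathbf{1}\!\left(#1\right)}

\begin{document}

\begin{center}
{\large\bf CATALAN MATROIDS AS AVERAGES OVER THE SYMMETRIC GROUP}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 4mm

\noindent\textsc{Abstract.}
Chen, Li and Yao proved that, in the polytope of all matroids, the $(a,b)$-Catalan matroid is a convex combination of direct sums of uniform matroids with weights $1/z_\lambda$. We give a short proof. We show that the $n!$ copies of the Catalan matroid polytope obtained by reordering its blocks cover each point exactly as often as $n!$ products of hypersimplices, one for each permutation. Both multiplicities obey the same recurrence, obtained by merging a negative number into its predecessor. The non-extremality of Catalan matroids and the formula for their valuative invariants follow at once.

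\section{Introduction}

The Catalan matroids go back to Ardila \cite{Ard} and to Bonin, de Mier and Noy \cite{BMN}, whose paper also contains the two-parameter family considered here. Fix integers $a,b,n\ge1$ and put $N=n(a+b)$. Cut $[N]=\{1,\ldots,N\}$ into consecutive intervals $E_1,\ldots,E_n$ of length $a+b$, which we call \emph{blocks}. The bases of the \emph{$(a,b)$-Catalan matroid} $C_n^{a,b}$ are the $nb$-subsets $B\subseteq[N]$ with
\begin{equation}\label{bases}
|B\cap(E_1\cup\cdots\cup E_i)|\ge ib\qquad\text{for }1\le i\le n.
\end{equation}
Write $U_{k,m}$ for the uniform matroid of rank $k$ on $m$ elements. For a partition $\lambda=(\lambda_1,\ldots,\lambda_\ell)\vdash n$ with $m_i$ parts equal to $i$, set
\[
U_\lambda^{a,b}=\bigoplus_{j=1}^{\ell}U_{\lambda_jb,\,\lambda_j(a+b)},
\qquad z_\lambda=\prod_{i\ge1}i^{m_i}m_i!.
\]
The symmetric group $S_n$ has $n!/z_\lambda$ elements of cycle type $\lambda$. We drop the superscripts when $a=b=1$, so that $C_n$ is the Catalan matroid.

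For a matroid $M$ on $[N]$, let $\PP(M)\subseteq\mathbb{R}^N$ be the convex hull of the $0$--$1$ vectors of its bases, and let $\ind{\PP(M)}$ be the indicator function of this polytope. Derksen and Fink \cite[Theorem 5.4]{DF} proved that every matroid $M$ of rank $k$ on $[N]$ has a unique expansion
\begin{equation}\label{schubert}
\ind{\PP(M)}=\sum_{H}c_H(M)\,\ind{\PP(H)},\qquad c_H(M)\in\mathbb{Z},
\end{equation}
where $H$ ranges over the Schubert matroids of rank $k$ on $[N]$, with all labelings allowed. Adding up the $c_H(M)$ within each isomorphism class of $H$ gives the \emph{coordinate vector} $p_{[M]}$. The convex hull of these vectors is the polytope $\Omega_{k,N}$ of Ferroni and Fink \cite{FF}.

\begin{defi}[\cite{FF}]
We call $M$ \emph{extremal} when $p_{[M]}$ is a vertex of $\Omega_{k,N}$.
\end{defi}

Our aim is a simple proof of the main result of Chen, Li and Yao.

\begin{theo}[\cite{CLY}]\label{main}
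For all $a,b,n\ge1$,
\begin{equation}\label{point}
p_{[C_n^{a,b}]}=\sum_{\lambda\vdash n}\frac1{z_\lambda}\,p_{[U_\lambda^{a,b}]},
\end{equation}
and this point lies in the relative interior of $\operatorname{conv}\{p_{[U_\lambda^{a,b}]}:\lambda\vdash n\}$. If $n\ge2$, then $C_n^{a,b}$ is not extremal.
\end{theo}

The last assertion needs $n\ge2$, since $C_1^{a,b}$ is uniform and hence extremal.

A \emph{valuative invariant} is a function $f$ from the matroids of a given rank on $[N]$ to an abelian group $A$ with two properties: it is constant on isomorphism classes, and every integer relation $\sum_i c_i\ind{\PP(M_i)}=0$ implies $\sum_i c_if(M_i)=0$.

\begin{coro}[\cite{CLY}]\label{val}
Every valuative invariant $f$ satisfies
\begin{equation}\label{formula}
n!\,f(C_n^{a,b})=\sum_{\lambda\vdash n}\frac{n!}{z_\lambda}\,f(U_\lambda^{a,b}).
\end{equation}
If $A$ is a vector space over $\mathbb{Q}$, then $f(C_n^{a,b})=\sum_{\lambda\vdash n}f(U_\lambda^{a,b})/z_\lambda$.
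\end{coro}

The proof in \cite{CLY} covers a hypersimplex by the $n$ cyclic shifts of the Catalan polytope. It then identifies all their intersections, counts the intersections of each type, and inverts the resulting inclusion--exclusion formula by an induction that ends in an alternating sum of Stirling numbers. We use all $n!$ orderings of the blocks instead of the $n$ cyclic ones. This gives an identity with no signs (Proposition \ref{identity}), which can be checked one point at a time, and all of the steps just listed disappear. The weights $1/z_\lambda$ arise simply by sorting permutations by cycle type.

The pointwise count is Lemma \ref{count}. Its statement is classical: it belongs to the fluctuation theory of Sparre Andersen \cite{SA} and is a special case of the Bohnenblust--Spitzer identity \cite{Spi}, which is usually proved with the cycle lemma and a convex minorant (see \cite{Ste}). We prove it directly by a short induction and claim no priority for the lemma. Our contribution is the observation that this count already contains Theorem \ref{main}. The block sums at which we apply it also appear in the covering argument of \cite{CLY}.

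The case $C_2$ of \eqref{point} was computed in \cite{FF}, and the Ehrhart polynomial version for $n=2$ is due to Fan and Li \cite{FL}. Bonin \cite{Bon} has since shown that the factors of an extremal free product are extremal. This reduces non-extremality to the case $n=2$, but does not give \eqref{point} or the interior statement. We use none of these results.

\section{Preliminaries}

For $S=\{s_1<\cdots<s_k\}\subseteq[N]$, the bases of the \emph{Schubert matroid} $\SM_N(S)$ are the $k$-subsets $B\subseteq[N]$ such that $|B\cap[s_j]|\ge j$ for all $j$. Let $S$ consist of the last $b$ elements of each block. The conditions for $j=b,2b,\ldots,nb$ are then \eqref{bases}. They imply the other conditions, because $s_{ib-d}=s_{ib}-d$ for $0\le d<b$. Thus \eqref{bases} agrees with the definition $C_n^{a,b}=\SM_N(S)$ used in \cite{CLY}.

The map $M\mapsto p_{[M]}$ is itself a valuative invariant. Indeed, the uniqueness of \eqref{schubert} shows that each $c_H$ respects linear relations among indicator functions. It also shows that relabeling $M$ only permutes the coefficients within isomorphism classes.

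For $x\in\mathbb{R}^N$ and $T\subseteq[N]$, write $x(T)=\sum_{j\in T}x_j$, and put
\[
\Delta=\{x\in[0,1]^N: x([N])=nb\}.
\]
The following descriptions are well known, and hold more generally for lattice path matroids \cite{KMR}. We include the standard rounding argument.

\begin{lem}\label{polytope}
We have $\PP(U_{k,m})=\{x\in[0,1]^m:x([m])=k\}$ and
\[
\PP(C_n^{a,b})=\{x\in\Delta: x(E_1)+\cdots+x(E_i)\ge ib\ \text{ for }1\le i\le n\}.
\]
\end{lem}

\begin{proof}
In both cases the right-hand side is a convex set $Q$ whose $0$--$1$ points are the vectors of the bases. Given $x\in Q$, let $t_j=x_1+\cdots+x_j$ and $t_0=0$. For $\theta\in[0,1)$, define
\[
v_j(\theta)=\lfloor t_j+\theta\rfloor-\lfloor t_{j-1}+\theta\rfloor\in\{0,1\}.
\]
The $j$-th partial sum of $v(\theta)$ is $\lfloor t_j+\theta\rfloor$. It is at least $\lfloor t_j\rfloor$, and it equals $t_j$ when $t_j$ is an integer. Hence $v(\theta)\in Q$. Since $\int_0^1\lfloor t+\theta\rfloor\,d\theta=t$, the average of the vectors $v(\theta)$ is $x$. So $x$ is a convex combination of vectors of bases.
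\end{proof}

\section{The Position of the Catalan Point}

We view the elements of $S_n$ in two ways: as words, and as products of disjoint cycles. For $y\in\mathbb{R}^n$, let
\begin{align*}
\alpha(y)&=\#\{w_1\cdots w_n\in S_n: y_{w_1}+\cdots+y_{w_j}\ge0\text{ for all }j\},\\
\beta(y)&=\#\{\pi\in S_n: \textstyle\sum_{i\in c}y_i=0\text{ for every cycle $c$ of }\pi\}.
\end{align*}

\begin{lem}\label{count}
If $y_1+\cdots+y_n=0$, then $\alpha(y)=\beta(y)$.
\end{lem}

\begin{proof}
We use induction on $n$. If $y=0$, which includes the case $n=1$, both numbers are $n!$. Otherwise some entry is negative, and by symmetry we may assume $y_n<0$. For $i<n$, let $y^{(i)}\in\mathbb{R}^{n-1}$ be obtained from $y$ by deleting $y_n$ and adding it to $y_i$. Its entries still have sum zero.

A word counted by $\alpha(y)$ cannot begin with $n$, so $n$ immediately follows some letter $i<n$. For fixed $i$, erasing $n$ is a bijection from the words in which $n$ immediately follows $i$ onto $S_{n-1}$. The partial sums of $y^{(i)}$ along the new word are those of $y$ along the old word, except that the sum ending at the letter $i$ is omitted. As $y_n<0$, the omitted sum exceeds the next one, so its nonnegativity was a redundant condition.

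A permutation $\pi$ counted by $\beta(y)$ cannot fix $n$, so $\pi(i)=n$ for some $i<n$. For fixed $i$, erasing $n$ from its cycle is a bijection from the permutations with $\pi(i)=n$ onto $S_{n-1}$. The cycle sums of $y^{(i)}$ for the new permutation are those of $y$ for the old one.

These two bijections and the induction hypothesis give
\[
\alpha(y)=\sum_{i<n}\alpha(y^{(i)})=\sum_{i<n}\beta(y^{(i)})=\beta(y).\qedhere
\]
\end{proof}

For a word $w\in S_n$, let $C[w]$ be the copy of $C_n^{a,b}$ on $[N]$ whose blocks are taken in the order $E_{w_1},\ldots,E_{w_n}$. For $\pi\in S_n$, let $U[\pi]$ be the direct sum, over the cycles $c$ of $\pi$, of the uniform matroids of rank $|c|b$ on $\bigcup_{i\in c}E_i$. If $\pi$ has cycle type $\lambda$, then $U[\pi]\cong U_\lambda^{a,b}$.

\begin{prop}\label{identity}
As functions on $\mathbb{R}^N$,
\begin{equation}\label{key}
\sum_{w\in S_n}\ind{\PP(C[w])}=\sum_{\pi\in S_n}\ind{\PP(U[\pi])}.
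\end{equation}
\end{prop}

\begin{proof}
Both sides vanish outside $\Delta$. Take $x\in\Delta$ and put $y_i=x(E_i)-b$, so that $y_1+\cdots+y_n=0$. By Lemma \ref{polytope}, $x\in\PP(C[w])$ if and only if all partial sums of $y$ along $w$ are nonnegative. The polytope of a direct sum is the product of the polytopes of the summands. So, by the same lemma, $x\in\PP(U[\pi])$ if and only if $y$ sums to zero on every cycle of $\pi$. The two sides of \eqref{key} therefore take the values $\alpha(y)$ and $\beta(y)$ at $x$, and these are equal by Lemma \ref{count}.
\end{proof}

For instance, let $n=3$, $a=b=1$ and $x=(1,1,1,0,0,0)$, so that $y=(1,0,-1)$. The left side of \eqref{key} counts the words $123$, $132$ and $213$. The right side counts the permutations $(1\,2\,3)$, $(1\,3\,2)$ and $(1\,3)(2)$.

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{val}]
Apply a valuative invariant $f$ to \eqref{key}. Each of the $n!$ terms on the left becomes $f(C_n^{a,b})$. On the right, $f(U_\lambda^{a,b})$ occurs once for each permutation of cycle type $\lambda$. This is \eqref{formula}, and the choice $f(M)=p_{[M]}$ gives \eqref{point}.

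The weights $1/z_\lambda$ are positive, and they sum to $1$ because the cycle types partition $S_n$. A convex combination of finitely many points with all weights positive lies in the relative interior of their convex hull. This proves the interior statement.

Finally, let $n\ge2$. Summing \eqref{schubert} over the points of $\{0,1\}^N$ shows that $p_{[M]}$ determines the number of bases of $M$. Every $nb$-subset of $[N]$ is a basis of $U^{a,b}_{(n)}$, while a basis of $U^{a,b}_{(1,\ldots,1)}$ must have exactly $b$ elements in each block. These two matroids thus have different coordinate vectors. So \eqref{point} is a positive convex combination of points of $\Omega_{nb,N}$ that are not all equal, and it cannot be a vertex.
\end{proof}

\begin{re}
Two conventions deserve comment. First, the indicator function identity of \cite[Section 3]{CLY} is to be read up to relabeling of the ground set. Averaging \eqref{key} over all permutations of $[N]$ and dividing by $n!$ gives that identity for the symmetrized indicator functions of \cite{FF}.

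Second, the interior must be taken in the hull specified in Theorem \ref{main}. Let $a=b=1$, and let $g(M)$ be the value of $\ind{\PP(M)}$ at $(\frac12,\ldots,\frac12)$. By \eqref{schubert}, $g(M)\in\{0,1\}$ is a linear function of $p_{[M]}$. A direct sum of uniform matroids has $g=1$ exactly when it is isomorphic to some $U_\lambda$, and $g(U_{n,n}\oplus U_{0,n})=0$. Hence $\operatorname{conv}\{p_{[U_\lambda]}:\lambda\vdash n\}$ is a proper face of the hull of \emph{all} direct sums of uniform matroids in $\Omega_{n,2n}$.
\end{re}

\begin{re}
The proof of Proposition \ref{identity} does not need equal blocks. Suppose that $|E_i|=a_i+b_i$ with $a_i,b_i\ge1$. Define $C[w]$ by the lower bounds $b_{w_1}+\cdots+b_{w_i}$, and give the summand of $U[\pi]$ indexed by $c$ the rank $\sum_{i\in c}b_i$. Then \eqref{key} holds by the same argument, with $y_i=x(E_i)-b_i$. Equal blocks serve only to make the matroids $C[w]$ isomorphic to one another.
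\end{re}

\section{Consequences for Valuative Invariants}

\subsection{Multiplicative Invariants}

Let $f$ be a valuative invariant defined on all matroids, with values in a commutative $\mathbb{Q}$-algebra, such that $f(M\oplus M')=f(M)f(M')$. Corollary \ref{val} then reads
\begin{equation}\label{product}
f(C_n^{a,b})=\sum_{\lambda\vdash n}\frac1{z_\lambda}\prod_{j}f\bigl(U_{\lambda_jb,\,\lambda_j(a+b)}\bigr).
\end{equation}
This is the form in which \cite{CLY} states the result and applies it to the Tutte, Kazhdan--Lusztig, inverse Kazhdan--Lusztig, $Z$- and Whitney polynomials. For example, counting the bases of $C_3$ gives $\frac13\cdot20+\frac12\cdot6\cdot2+\frac16\cdot2^3=14$.

\subsection{The Ehrhart Polynomials}

For a positive integer $t$, the Ehrhart polynomial of $M$ has the value $i(M,t)=\sum_{u\in\mathbb{Z}^N}\ind{\PP(M)}(u/t)$. It is therefore a valuative invariant, and it is multiplicative on direct sums.

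\begin{coro}[\cite{CLY}]
The polynomial $i(C_n^{a,b},t)$ has positive coefficients.
\end{coro}

\begin{proof}
Ferroni \cite{Fer} proved that, for $0<k<m$, the coefficients of $1,t,\ldots,t^{m-1}$ in $i(U_{k,m},t)$ are positive. So every term of \eqref{product} has nonnegative coefficients and degree at most $N-1$, and the term $\lambda=(n)$ is positive in each degree from $0$ to $N-1$.
\end{proof}

Ehrhart positivity is now known for all lattice path matroids, by work of Ferroni, Morales and Panova \cite{FMP}.

\end{document}
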